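\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Skew products by shuffling two intervals]{Exotic skew products over rotations by shuffling two intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Veech \cite{V1} found the first minimal, non-uniquely ergodic $\Z_2$ skew products of irrational rotations. His examples skew over one interval, and this forces the rotation number $\alpha$ not to be badly approximable. Here \emph{badly approximable} means that $\inf_{n\geq 1}n\|n\alpha\|>0$, where $\|t\|$ is the distance from $t$ to $\Z$. Answering a question from \cite{V2}, Chaika \cite{C} showed that with two intervals there are examples over badly approximable rotations too. This paper gives a short, self-contained proof of that theorem for every irrational $\alpha$. The other main results of \cite{C} then follow in a few lines each.

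\begin{thm}\label{main}
For every irrational $\alpha$, badly approximable or not, there are disjoint intervals $J,J'\subset[0,1)$ of equal length such that
\[
T(x,i)=(x+\alpha,\ i+\chi_{J\cup J'}(x))
\]
is minimal on $[0,1)\times\Z_2$ and has exactly two ergodic probability measures.
\end{thm}

\begin{cor}\label{iet}
Some minimal, non-uniquely ergodic interval exchange $S$ of $[0,1)$ satisfies $\inf_{n\geq1}n|S^nz-z|>c$ for all $z$, with $c>0$ independent of $z$.
\end{cor}

\begin{thm}\label{Zskew}
With the same intervals, put $f=\chi_J-\chi_{J'}$ and define $\hat T(x,i)=(x+\alpha,\ i+f(x))$ on $[0,1)\times\Z$.
\begin{enumerate}
\item Along almost every two-sided orbit the second coordinate is bounded below.
\item Lebesgue measure is invariant and is not ergodic.
\item Every $\sigma$-finite ergodic invariant measure that is absolutely continuous with respect to Lebesgue measure is finite.
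\end{enumerate}
\end{thm}

\begin{cor}\label{sums}
For almost every $x$ the sums $\sum_{n=0}^{N}f(x+n\alpha)$, $N\geq0$, are bounded below and unbounded above.
\end{cor}

Remarks on the proof: We cut two intervals into pieces and shuffle the pieces, like two packs of cards, into a single interval. Each piece reaches its new place under a power of the rotation. Counting the pieces that pass over a point gives an integrable function $h$ with $f(x)=h(x+\alpha)-h(x)$, so the graph of $h$ is invariant. Minimality comes from the connectedness of the circle. The only facts about the rotation needed to obtain a minimal, non-uniquely ergodic map are that it preserves length and has dense orbits.

Remarks on earlier work: The closest argument is that of \cite{C}. From it we take the idea of advancing the length of $J$ and the position of $J'$ in turn through multiples of $\alpha$. The towers in our formula for $h$ correspond to the sets $B_k$ and $C_k$ there. That proof, including the quicker route indicated in its Section 2, uses continued fractions and two sequences of non-minimal skew products, and estimates the density of the times at which their orbits disagree. The shuffle replaces all of this by one identity. Minimality is also proved differently, without following a special orbit.

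Non-ergodic examples with four discontinuities over badly approximable rotations go back to Merrill \cite{M}. We rely for this on the accounts in \cite[Section 6]{CDS} and \cite{FH}, and have not consulted her proof. Ferenczi and Hubert \cite{FH} describe the methods of that line of work as generally arithmetic and based on Ostrowski expansions. Conze and Marco \cite{CM} solve the same coboundary equation by Fourier series, under a condition that admits only multiples of $\alpha$ when $\alpha$ is badly approximable.

Three general ideas used below are also known. Obtaining non-unique ergodicity from a measurable invariant graph is due to Furstenberg \cite{F}. A finite equidecomposition by powers of a rotation yields a transfer function, as in Grepstad and Lev \cite[Proposition 4.1]{GL}; we use infinitely many pieces. Deducing minimality from the disjointness of the orbits of the discontinuities follows the pattern of Keane's criterion \cite{K}. No result from these papers is assumed.

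\section{Set up}\label{setup}

Regard $[0,1)$ as the circle $\mathbb{R}/\Z$, with Lebesgue measure $\lambda$. Fix an irrational $\alpha$ and let $Rx=x+\alpha$. For $N\geq1$ put
\[
\epsilon(N)=\min_{1\leq j\leq N}\|j\alpha\|.
\]
This is positive and non-increasing in $N$, and $\epsilon(N)\leq 1/N$ by the pigeonhole principle.

We choose integers $0=n_0<n_1<n_2<\cdots$ and write $u_k\in[0,1)$ for the fractional part of $n_k\alpha$. Take $n_1$ with $\frac13<u_1<\frac23$. For $k=0,1,2,\dots$ in turn, use the density of the forward orbits of $R$ to choose $n_{k+2}\geq 2n_{k+1}$ with
\[
0<u_{k+2}-u_k<2^{-k-1}\epsilon(3n_{k+1}).
\]
The intervals $I_k=[u_k,u_{k+2})$ then satisfy
\begin{equation}\label{small}
\sum_{k\geq0}n_{k+1}\lambda(I_k)<\frac13
\qquad\text{and}\qquad
\sum_{l\geq k}\lambda(I_l)<\epsilon(3n_{k+1})\quad\text{for all }k\geq0.
\end{equation}

The sequences $u_0,u_2,u_4,\dots$ and $u_1,u_3,u_5,\dots$ are increasing. Call their limits $\beta$ and $y$. Since $\beta+(y-u_1)=\sum_k\lambda(I_k)<\frac13$, we have
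\[
0<\beta<u_1<y<y+\beta<1.
\]
Set $J=[0,\beta)$ and $J'=[y,y+\beta)$, and let $T$, $f$ and $\hat T$ be as in the theorems.

\section{The dynamics of $T$}

Theorem \ref{main} is the conjunction of Propositions \ref{two} and \ref{minimal} below.

\subsection{Two invariant graphs}

\begin{prop}\label{two}
There are exactly two ergodic $T$-invariant probability measures.
\end{prop}

They are built from the function
\[
h=\sum_{k\geq0}h_k,\qquad\text{where}\quad h_k=\sum_{j=1}^{n_{k+1}}\chi_{R^jI_k}.
\]
It takes values in $\{0,1,2,\dots,\infty\}$.

\begin{lem}\label{shuffle}
The set $X=\{h<\infty\}$ is $R$-invariant and has full measure, and $f=h\circ R-h$ on $X$.
\end{lem}

\begin{proof}
By \eqref{small} we have $\int h\,d\lambda<\frac13$, so $\lambda(X)=1$.

The $I_k$ with $k$ even partition $[0,\beta)$, and those with $k$ odd partition $[u_1,y)$. Their images
\[
R^{n_{k+1}}I_k=[u_k+u_{k+1},\ u_{k+1}+u_{k+2}),\qquad k=0,1,2,\dots,
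\]
lie end to end and partition $[u_1,y+\beta)$. This is the shuffle. Summing the identities $h_k\circ R+\chi_{R^{n_{k+1}}I_k}=h_k+\chi_{I_k}$ over $k$ therefore gives
\[
h\circ R+\chi_{[u_1,y+\beta)}=h+\chi_{[0,\beta)}+\chi_{[u_1,y)}
\]
at every point. Cancelling $\chi_{[u_1,y)}$ leaves $h\circ R+\chi_{J'}=h+\chi_J$, which proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Since $f\equiv\chi_{J\cup J'}\pmod 2$, Lemma \ref{shuffle} gives
\[
T(x,h(x)+i)=(Rx,h(Rx)+i)\qquad\text{for }x\in X,\ i\in\Z_2.
\]
So the graphs of $h$ and $h+1$ modulo $2$ split $X\times\Z_2$ into two invariant sets, on each of which $T$ is a copy of $R$. Lifting $\lambda$ to them gives two distinct ergodic measures.

Any ergodic probability measure for $T$ projects to $\lambda$, because $R$ is uniquely ergodic. It is thus carried by $X\times\Z_2$, hence by one of the two graphs, and so it is one of the two lifts.
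\end{proof}

\subsection{Every orbit is dense}

\begin{prop}\label{minimal}
Every forward orbit of $T$ is dense in $[0,1)\times\Z_2$.
\end{prop}

Let $D=\{0,\beta,y,y+\beta\}$ be the set of discontinuities of $\chi_{J\cup J'}$.

\begin{lem}\label{distinct}
No orbit of $R$ contains two points of $D$.
\end{lem}

\begin{proof}
Otherwise $a\beta+by\equiv m\alpha\pmod1$ for some $m\in\Z$ and some $a,b\in\{-1,0,1\}$, not both zero. Take an even $k$ with $n_k>|m|$, and put $m'=an_k+bn_{k+1}$. Since $n_{k+1}\geq2n_k$, we have $n_k\leq|m'|\leq2n_{k+1}$, and so $0<|m-m'|\leq3n_{k+1}$. But \eqref{small} gives
\[
\|(m-m')\alpha\|\leq(\beta-u_k)+(y-u_{k+1})=\sum_{l\geq k}\lambda(I_l)<\epsilon(3n_{k+1}),
\]
contrary to the definition of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minimal}]
Let $K$ be the set of accumulation points of a forward orbit of $T$. If $x\notin D$, then $T$ is continuous at $(x,i)$ and $T^{-1}$ is continuous at $T(x,i)$. Hence
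\begin{equation}\label{inv}
(x,i)\in K\iff T(x,i)\in K\qquad\text{for }x\notin D.
\end{equation}
The sets $K_i=\{x:(x,i)\in K\}$, $i=0,1$, are closed. They cover the circle because the forward orbits of $R$ are dense.

Suppose that $K_0$ and $K_1$ are disjoint. As the circle is connected, $K$ is then one of the two circles $[0,1)\times\{i\}$. This contradicts \eqref{inv}, since $T$ sends $(\beta/2,i)$ to the other circle.

So the closed set $A=K_0\cap K_1$ contains a point $x_0$. By \eqref{inv}, for $x\notin D$ we have $x\in A$ if and only if $Rx\in A$. By Lemma \ref{distinct}, one of the half-orbits $\{R^nx_0:n\geq0\}$ and $\{R^nx_0:n<0\}$ misses $D$, and by induction it lies in $A$. It is dense, so $A$ is the whole circle and $K$ is the whole space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iet}]
Take $\alpha$ badly approximable. The bijection $(x,i)\mapsto(x+i)/2$ from $[0,1)\times\{0,1\}$ to $[0,1)$ turns $T$ into an interval exchange $S$, which is minimal and not uniquely ergodic. Since $2(S^nz-z)\equiv n\alpha\pmod1$, we have $n|S^nz-z|\geq\frac12n\|n\alpha\|$. The right side is bounded below by a positive constant.
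\end{proof}

\section{A $\Z$ skew product}

Lemma \ref{shuffle} holds over $\Z$ and $h$ is nonnegative, so the same graphs describe $\hat T$.

\begin{proof}[Proof of Theorem \ref{Zskew}]
The sets $\Gamma_m=\{(x,h(x)+m):x\in X\}$, $m\in\Z$, partition $X\times\Z$. Each is invariant and has Lebesgue measure $1$, and on each the map $\hat T$ is a copy of $R$. This gives (2). On $\Gamma_m$ the second coordinate is at least $m$, which gives (1).

A measure as in (3) is carried by a single $\Gamma_m$. Its density there is invariant and almost everywhere finite, hence constant by the ergodicity of $R$. So the measure is finite.
\end{proof}

Corollary \ref{sums} needs one more property of $h$.

\begin{lem}\label{unbounded}
For every $M$ the set $\{h\geq M\}$ contains an interval.
\end{lem}

\begin{proof}
Induct on $M$, the case $M=0$ being trivial. Suppose that $h_0+\dots+h_k\geq M$ on a nonempty open interval $U$. Every sufficiently long orbit segment of $R$ meets $U$. So for some $l>k$ and some $1\leq j\leq n_{l+1}$, the left endpoint $R^ju_l$ of $R^jI_l$ lies in $U$. Then $U\cap R^jI_l$ contains an open interval, and on it $h_0+\dots+h_l\geq M+1$.
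\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
For $x\in X$ we have
\[
\sum_{n=0}^Nf(R^nx)=h(R^{N+1}x)-h(x)\geq-h(x).
\]
By Lemma \ref{unbounded} the forward orbit of $x$ enters $\{h\geq M\}$ for every $M$, so these sums are unbounded above.
\end{proof}

\section{Concluding remarks}

\begin{rem}
The first inequality in \eqref{small} asks that each piece be short compared with the reciprocal of its travel time. The piece $I_k$ travels for time $n_{k+1}$, while its length is $\|(n_{k+2}-n_k)\alpha\|$. Since $n_{k+2}$ is chosen after $n_{k+1}$, the product can be made as small as we please. The construction never needs $n\|n\alpha\|$ to be small, which is why bad approximability is no obstacle.
\end{rem}

\begin{rem}
We have proved the two theorems and two corollaries that \cite{C} lists as its main results. That paper also studies generic points, shrinking targets and some variants with more intervals, which are not treated here.
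\end{rem}

\end{document}
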